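# The Eyring–Kramers law for a PDE with blow-up, for every exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the small-noise behavior of the explosion time of $\partial_tU=\partial_{xx}U+|U|^{p-1}U+\varepsilon\dot W$ on $[0,1]$, for every $p>1$ and every initial datum. In the domain of attraction of the origin this time is asymptotically exponential, and we compute its mean, including the prefactor. In the domain of explosion it converges to the deterministic blow-up time, with no sign condition. We also find its behavior on the set separating these domains, and prove that explosion is almost sure at every noise level. Metastability was previously known for $p<5$, with the mean lifetime scale identified only up to logarithmic equivalence.

## 1. Introduction

A reaction–diffusion equation with a superlinear source may have both a stable equilibrium and solutions that become infinite in finite time. The model case, perturbed by space-time white noise $\dot W$, is
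$$
\partial_tU=\partial_{xx}U+g(U)+\varepsilon\dot W,\qquad U(t,0)=U(t,1)=0,\qquad U(0,\cdot)=u, \tag{1.1}
$$
where $g(a)=|a|^{p-1}a$ and $p>1$. For small $\varepsilon$, a solution attracted to the origin should go through three stages:

i. It settles near the origin and forgets its initial datum.

ii. After an exponentially long time, it crosses one of the two saddles $\pm z$ of lowest energy.

iii. The source takes over and the solution explodes.

This is metastability in the pathwise sense, developed for double wells in [GOV, MOS, Br]. For (1.1) it was established in Part I of Saglietti's thesis [S] and by Groisman, Saglietti and Saintier [GSS], following a finite-dimensional study in [GS]. Assuming $1<p<5$, these works show that the explosion time $\tau_\varepsilon$ has order $e^{(\Delta+o(1))/\varepsilon^2}$, where $\Delta$ is twice the energy of $z$. They also show that $\tau_\varepsilon$, divided by one of its quantiles, is asymptotically exponential. For data that blow up without noise, they prove convergence of $\tau_\varepsilon$ provided the deterministic solution stays bounded on one side.

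We remove both restrictions and prove the sharp formula
$$
E_u\tau_\varepsilon=(1+o(1))\,\frac{\pi}{\lambda}\sqrt{\frac{p-1}{p+1}}\;e^{\Delta/\varepsilon^2}
$$
for $u$ attracted to the origin. Here $\lambda$ is the unstable eigenvalue at $z$. We also treat data attracted to unstable equilibria, so that every initial datum is covered.

Eyring–Kramers formulas for one-dimensional SPDEs are due to Berglund and Gentz [BG] and Barret [Ba] for transition times, and to Brooks and Di Gesù [BD] for the spectral gap. Those results concern confining potentials. Here the potential is unbounded below, and a mean explosion time depends on excursions of arbitrary size. Almost sure explosion was proved by Fernández Bonder and Groisman [FG] for nonnegative convex sources, a class that excludes $g$.

Our control of large excursions comes from comparing solutions whose noises differ by a constant forcing. If three such solutions all survive for a long time, the middle one must be small, whatever the initial datum. For the prefactor we adapt the resolvent method of [LMS, LS], with a test function depending on one linear functional. For two-sided blow-up we use a Liouville theorem, in the spirit of the stability argument of [FMZ].

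Section 2 contains the preliminaries and the results, and Section 3 treats the domain of explosion. Sections 4 and 5 give estimates for arbitrary data and near the equilibria. We construct an auxiliary domain in Section 6, compute the rate of escape from it in Section 7, and conclude in Section 8.

## 2. Preliminaries

### 2.1. The deterministic PDE

Let $E$ be the space of continuous functions on $[0,1]$ vanishing at the endpoints. It carries the supremum norm $\|\cdot\|$, with closed balls $B_r(u)$ and $B_r=B_r(\mathbf 0)$. We write $\|\cdot\|_q$ for the $L^q$ norm and $\langle\cdot,\cdot\rangle$ for the $L^2$ product. Positive constants $c,C$ may change from line to line.

Let $A$ be the Dirichlet Laplacian and $\Phi$ its heat kernel. Put $e_1(x)=\frac\pi2\sin\pi x$ and $h(t)=\int_0^te^{sA}1\,ds$. The sine series, the bound $|\sin k\pi x|\le k\sin\pi x$ and the maximum principle give
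$$
\Phi(t,x,y)\le \frac Ct e_1(y),\qquad c\le\frac{\Phi(1,x,y)}{e_1(x)e_1(y)}\le C,\qquad 0\le h(t,x)\le \frac{x(1-x)}2. \tag{2.1}
$$
We also use parabolic smoothing. If $w$ has zero boundary values and $|w|+|w_t-w_{xx}|\le M$ on $[0,t_0]$, then $\|w_x(t_0)\|\le C(t_0)M$.

Denote by $U^u$ the solution of (1.1) with $\varepsilon=0$, and by $\tau^u$ its explosion time. This is the gradient flow of
$$
S(u)=\tfrac12\|u'\|_2^2-\int_0^1F(u),\qquad F(a)=\frac{|a|^{p+1}}{p+1},
$$
with $S=+\infty$ outside $H^1_0$. The following facts hold for all $p>1$; see [CE] and [S, Section 1.1].

- The equilibria are $z^{(n)}$, $n\in\mathbb Z$, with $z^{(0)}=\mathbf 0$ and $z^{(-n)}=-z^{(n)}$.
- The only positive one is $z=z^{(1)}$. It is strictly concave and symmetric about $1/2$.
- For $|n|\ge2$, the extreme values of $z^{(n)}$ are $\pm|n|^{2/(p-1)}\|z\|$.
- Every solution either explodes or converges in $E$ to an equilibrium.

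Thus $E$ splits into the domain of explosion $\mathcal D_e$, the open domain of attraction $\mathcal D_0$ of $\mathbf 0$, and the sets $\mathcal W_n$ of data attracted to $z^{(n)}$, $n\ne0$.

For $n\neq0$, let $\lambda_n$ be the top eigenvalue of $A+g'(z^{(n)})$. Its eigenfunction $\phi_n>0$, normalized in $L^2$, is comparable to $e_1$. Testing with $z^{(n)}$ shows that $\lambda_n>0$. Put $\lambda=\lambda_1$ and $\phi=\phi_1$.

**Lemma 2.1.** Let $u_1\le u_2$ be distinct data whose solutions converge to $z^{(m)}$ and $z^{(n)}$. Then either $m=n=0$ or $-1\le m<n\le1$.

*Proof.* We have $z^{(m)}\le z^{(n)}$. If $m\ne n$, the extreme values listed above force $-1\le m<n\le 1$. Suppose $m=n\neq0$. The difference of the solutions is positive and solves a linear equation whose potential tends uniformly to $g'(z^{(n)})$. By (2.1) and comparison it eventually exceeds $ce^{\lambda_nt/2}\phi_n$, which is impossible. ∎

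### 2.2. Solutions of the SPDE

A *path* is a locally Hölder function $v(t,x)$ vanishing at $t=0$ and at $x=0,1$. Set $U[u,v]=Y+v$, where $Y$ is the maximal solution of
$$
Y_t=Y_{xx}+g(Y+v),\qquad Y(0)=u, \tag{2.2}
$$
with zero boundary values. It is classical for $t>0$, and we denote its explosion time by $\tau[u,v]$. By Gronwall's lemma, $U[u,v]$ depends continuously on $(u,v)$, in supremum norms, on compact subintervals of $[0,\tau[u,v])$. This continuity is uniform over solutions with a common bound.

The stochastic convolution $V(t)=\int_0^te^{(t-s)A}dW(s)$ is almost surely a path. The solution of (1.1) is the strong Markov process $U=U[u,\varepsilon V]$, with law $P_u$ and explosion time $\tau_\varepsilon$. We write $\tau_\varepsilon(B_r)$ for its hitting time of $B_r$. Fernique's theorem on unit time intervals gives
$$
P\Big(\sup_{s\le t}\|V(s)\|>a\Big)\le C(1+t)e^{-ca^2}. \tag{2.3}
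$$
In particular, $\sup_t\|V(t)\|/(1+t)<\infty$ almost surely.

Adding a constant $\sigma$ to the right side of (1.1) replaces $\varepsilon V$ by $\varepsilon V+\sigma h$. Let $\mathcal A$ be a measurable set of paths determined by times up to $T$. The Cameron–Martin formula and the Cauchy–Schwarz inequality give
$$
P(\varepsilon V+\sigma h\in\mathcal A)^2\le e^{\sigma^2T/\varepsilon^2}P(\varepsilon V\in\mathcal A). \tag{2.4}
$$

### 2.3. Main results

Throughout, $p>1$ is arbitrary and limits are taken as $\varepsilon\to0$. Define
$$
\Delta=2S(z),\qquad T_\varepsilon=\frac\pi\lambda\sqrt{\frac{p-1}{p+1}}\;e^{\Delta/\varepsilon^2}.
$$

The first result covers the whole domain of explosion. This includes data such as $2z^{(2)}$, whose solution is unbounded in both directions.

**Theorem I.** For every compact $\mathcal K\subset\mathcal D_e$ and $\delta>0$ there are $\eta,C>0$ such that, for small $\varepsilon$,
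$$
\sup_{d(u,\mathcal K)\le\eta}P_u(|\tau_\varepsilon-\tau^u|>\delta)\le e^{-C/\varepsilon^2}.
$$

The second is our main result.

**Theorem II.** Let $\mathcal K\subset\mathcal D_0$ be bounded and at a positive distance from $\partial\mathcal D_0$. For all $t>0$ and $k\in\mathbb N$, uniformly in $u\in\mathcal K$,
$$
P_u(\tau_\varepsilon>tT_\varepsilon)\to e^{-t},\qquad E_u(\tau_\varepsilon/T_\varepsilon)^k\to k!\,.
$$
Moreover, $\sup_{u\in E}E_u\tau_\varepsilon/T_\varepsilon\to1$.

For the remaining data, a third time scale appears.

**Theorem III.** Let $u\in\mathcal W_n$. Put $\alpha=1/2$ if $|n|=1$, and $\alpha=0$ if $|n|\geq2$. For all $t,\delta>0$,
$$
P_u(\tau_\varepsilon>tT_\varepsilon)\to\alpha e^{-t},\qquad 
P_u\Big(\Big|\frac{\tau_\varepsilon}{\log(1/\varepsilon)}-\frac1{\lambda_n}\Big|\le\delta\Big)\to1-\alpha,\qquad \frac{E_u\tau_\varepsilon}{T_\varepsilon}\to\alpha .
$$

The last two results are uniform over all of $E$.

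**Theorem IV.** Let $R_\varepsilon=e^{a/\varepsilon^2}$ with $0<a<\Delta$. For every bounded continuous $f:E\to\mathbb R$ and $\delta>0$,
$$
\sup_{u\in E}P_u\Big(\exists\,t\in[0,\tau_\varepsilon-3R_\varepsilon]:\Big|\frac1{R_\varepsilon}\int_t^{t+R_\varepsilon}f(U(s))\,ds-f(\mathbf 0)\Big|>\delta\Big)\to0.
$$

**Theorem V.** For each fixed $\varepsilon>0$ there is $c>0$ such that $\sup_{u\in E}E_ue^{c\tau_\varepsilon}<\infty$.

**Remark 2.2.** For $p=3$ put $M=\|z\|=2\sqrt2\int_0^1(1-s^4)^{-1/2}ds$. Using $z'^2=(M^4-z^4)/2$, one checks that $\phi\propto z\sqrt{M^2+z^2}$, $\lambda=3M^2/2$ and $\Delta=M^4/6$. Hence $T_\varepsilon=\frac{\sqrt2\,\pi}{3M^2}e^{M^4/(6\varepsilon^2)}$.

**Remark 2.3.** The errata of [S] withdraw its claims of uniformity over bounded sets away from the boundary. Theorem II restores that uniformity in $\mathcal D_0$. In $\mathcal D_e$ we claim it only near compact sets.

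## 3. Asymptotic behavior of $\tau_\varepsilon$ for $u\in\mathcal D_e$

This section proves Theorem I through a deterministic statement. For perturbations of the initial datum alone, the statement is known [Q].

**Proposition 3.1.** Let $u\in\mathcal D_e$. If $u_k\to u$ in $E$ and $v_k\to0$ uniformly on $[0,\tau^u+1]\times[0,1]$, then $\tau[u_k,v_k]\to\tau^u$. In particular, $\mathcal D_e$ is open.

Put $\beta=1/(p-1)$. We use two published results, both valid for sign-changing solutions and all $p>1$ in one dimension.

- **Type I rate** [GK, GMS]. If $u\in\mathcal D_e$, then $\|U^u(t)\|\le C(\tau^u-t)^{-\beta}$ for $t<\tau^u$, with $C$ depending on $u$.
- **Liouville theorem** [MZ]. A solution of $w_t=w_{xx}+g(w)$ on $(-\infty,T)\times\mathbb R$ with $|w|\le C(T-t)^{-\beta}$ does not depend on $x$.

For a solution of (2.2), set $\vartheta(t)=\|Y(t)\|^{1-p}$ and $\Theta(t)=t+2\beta\vartheta(t)$. Given $c_0>0$, call a time $t$ *good* if
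$$
\vartheta(s)\ge c_0(\Theta(t)-s)\qquad\text{for all }s\in[0,t].
$$

**Lemma 3.2.** Given $0<c_0\le1/(6\beta)$ and $t_*>0$, there is $\vartheta_0>0$ with the following property. If $t\ge t_*$ is good, $\vartheta(t)\le\vartheta_0$, and $|v|\le1$ up to time $\Theta(t)$, then $\tau[u,v]\le\Theta(t)$.

*Proof.* Let $t'=t+\beta\vartheta(t)/2$. We claim that, if $\vartheta_0$ is small, then $t'<\tau[u,v]$ and
$$
\inf_{[t,t']}\vartheta\ge\tfrac13\vartheta(t),\qquad \vartheta(t')\le\tfrac23\vartheta(t). \tag{3.1}
$$
Otherwise there are counterexamples $(Y_j,v_j,t_j)$ with $\vartheta_j=\vartheta(t_j)\to0$. Extend $Y_j$ and $v_j$ to odd 2-periodic functions of $x$. Choose $x_j$ maximizing $|Y_j(t_j)|$ and put
$$
w_j(s,y)=\vartheta_j^\beta\, Y_j(t_j+\vartheta_js,\;x_j+\vartheta_j^{1/2}y).
$$
Then $\partial_sw_j=\partial_{yy}w_j+g(w_j+\tilde v_j)$ with $|\tilde v_j|\le\vartheta_j^\beta$, and $|w_j(0,0)|=\|w_j(0)\|=1$.

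Comparison with $m'=(m+\vartheta_j^\beta)^p$ shows that $w_j$ exists up to time $\beta/2$. It also gives $\|w_j(s)\|^{1-p}\ge\frac12-o(1)$ on $[0,\beta/2]$. So the first inequality in (3.1) holds for large $j$. Since $t_j$ is good, we also have $\|w_j(s)\|^{1-p}\ge c_0(2\beta-s)$ for $-t_*/\vartheta_j\le s\le0$.

By parabolic estimates, a subsequence converges locally uniformly on $(-\infty,\beta/2]\times\mathbb R$. The limit $w$ solves the unperturbed equation and satisfies $|w|\le C(\beta/2-s)^{-\beta}$. By the Liouville theorem, $|w(s,0)|^{1-p}=1-s/\beta$. Taking $s=\beta/2$ gives the second inequality in (3.1) for large $j$ in the subsequence. This contradiction proves the claim.

By (3.1), $\Theta(t')\le t+\frac{11}6\beta\vartheta(t)\le\Theta(t)$. For $s\in[t,t']$ we have
$$
c_0(\Theta(t')-s)\le2\beta c_0\vartheta(t)\le\vartheta(t)/3\le\vartheta(s).
$$
Hence $t'$ is good. Iterating gives times below $\Theta(t)$ along which $\vartheta\to0$, that is, $\|Y\|\to\infty$. ∎

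*Proof of Proposition 3.1.* Put $T=\tau^u$. Continuous dependence gives $\liminf\tau[u_k,v_k]\ge T$. For $U^u$, the type I rate and comparison with $m'=m^p$ give
$$
c(T-s)\le\vartheta(s)\le(p-1)(T-s).
$$
Thus $\Theta(t)\le T+(T-t)$, and $\vartheta(s)\ge\frac c2(\Theta(t)-s)$ whenever $s\le t<T$.

Take $c_0=\min\{c/4,1/(6\beta)\}$ and $t_*=T/2$. Fix $t$ close to $T$, with $\vartheta(t)<\vartheta_0$. By uniform convergence on $[0,t]$, Lemma 3.2 applies to $(u_k,v_k)$ at time $t$ for all large $k$. So $\limsup\tau[u_k,v_k]\le T+(T-t)$. Now let $t\uparrow T$. ∎

*Proof of Theorem I.* By Proposition 3.1 and compactness, there are $\eta,T>0$ such that $|\tau[u,v]-\tau^u|\le\delta$ whenever $d(u,\mathcal K)\le\eta$ and $|v|\le\eta$ up to time $T$. Apply (2.3). ∎

## 4. Estimates for arbitrary initial data

We now obtain bounds that do not depend on the size of $u$. Fix $u$, a path $v$ and $\sigma>0$. Let $U=Y+v=U[u,v]$ and $w=U[u,v+\sigma h]-U$. While both solutions exist,
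$$
w_t=w_{xx}+Jw+\sigma,\qquad J=\int_0^1g'(U+sw)\,ds\ge0,\qquad w(0)=0. \tag{4.1}
$$
Hence $w>0$ for $t>0$ and $0<x<1$.

The function $g'$ is even and increasing on $[0,\infty)$. Therefore $Jw=g(U+w)-g(U)\ge2g(w/2)$, whatever the value of $U$. Kaplan's argument [QS], that is, testing with $e_1$ and using Jensen's inequality, shows that $m=\langle w,e_1\rangle$ satisfies
$$
m'\ge2^{1-p}m^p-\pi^2m+\sigma. \tag{4.2}
$$

*Proof of Theorem V.* For some $\sigma=\sigma(p)$, inequality (4.2) has no solution on $[0,1]$ with $m(0)=0$. So for every $v$, either $v$ or $v+\sigma h$ belongs to $\mathcal A=\{v:\tau[u,v]\le1\}$. One of these alternatives has probability at least $1/2$ when $v=\varepsilon V$. By (2.4),
$$
\inf_{u\in E}P_u(\tau_\varepsilon\le1)\ge\tfrac14e^{-\sigma^2/\varepsilon^2}.
$$
The Markov property gives a geometric tail bound, uniform in $u$. ∎

A small forcing yields more information.

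**Lemma 4.1.** For every $r>0$ and all sufficiently large $T$ there is $\eta>0$ with the following property. Let $u\in E$ be arbitrary, and let $|v|\le\eta$ up to time $T$. If $\tau[u,v+\sigma h]>T$ for each $\sigma\in\{-1/T,0,1/T\}$, then $\|U[u,v](T)\|\le r$.

*Proof.* Fix $q$ with $\max\{1,p-1\}<q<p$, and take $\sigma=1/T$ in (4.1). All constants below depend only on $p$ and $q$. Since $w$ exists up to time $T$, (4.2) implies
$$
\langle w(T-1),e_1\rangle\le C. \tag{4.3}
$$

*Step 1: a pointwise bound.* For $1<t\le T$ put $a(t)=C_1(t-1)^{-\beta}$, and define $K(t)$ by $\sigma K^q=a^{p+q-1}$. We claim that, for $C_1$ large and $\eta$ small,
$$
Y<\eta+Kw^{1/q}\qquad\text{for }1<t\le T. \tag{4.4}
$$
This holds at $x=0,1$. It also holds for $t$ near $1$, because $K\to\infty$ and $w$ is bounded below on $\{Y\ge\eta\}$.

Suppose that equality occurs for the first time at an interior point, and let $y=Kw^{1/q}>0$ there. Then $y\le U\le y+2\eta$, so $J\ge pU^{p-1}$. Using (4.1) and the concavity of $w\mapsto w^{1/q}$, we get at this point
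$$
U^p=(\partial_t-\partial_{xx})Y\ge(\partial_t-\partial_{xx})(Kw^{1/q})\ge\frac{K'}Ky+\frac pq\,yU^{p-1}+\frac1q\,a^{p+q-1}y^{1-q}.
$$
Since $p/q>1$,
$$
\tfrac pq\,yU^{p-1}-U^p\ge U^{p-1}\big((\tfrac pq-1)y-2\eta\big)\ge cy^p-C\eta^p .
$$
Considering separately $y\ge a$ and $y\le a$, we also have $y^p+a^{p+q-1}y^{1-q}\ge a^{p-1}\max\{a,y\}$. Finally, $|K'/K|=CC_1^{1-p}a^{p-1}$. Together these give
$$
c\,a^{p-1}\max\{a,y\}\le CC_1^{1-p}a^{p-1}y+C\eta^p .
$$
For $C_1$ large this implies $a(t)\le C\eta$. That is false if $\eta$ is small compared with $a(T)$, so (4.4) holds.

*Step 2: smoothing.* Apply (4.3) and (4.4) to both $(u,v)$ and $(-u,-v)$. The function $\psi=(|Y(T-1)|-\eta)_+$ then satisfies
$$
\langle\psi^q,e_1\rangle\le CT\,a(T-1)^{p+q-1}\le CT^{-q\beta}.
$$
By Jensen's inequality and (2.1), $\|e^{tA}\psi\|\le CT^{-\beta}t^{-1/q}$. This is the weighted smoothing estimate used in [FSW].

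Put $b(t)=\|Y(T-1+t)\|+\eta$. By Kato's inequality, $|Y|+\eta$ is a subsolution of the linear heat equation with potential $b(t)^{p-1}$. Hence
$$
b(t)\le\exp\Big(\int_0^tb^{p-1}\Big)\big(CT^{-\beta}t^{-1/q}+2\eta\big),\qquad 0<t\le1 .
$$
Since $(p-1)/q<1$, a continuity argument keeps the exponential factor below $2$ when $T$ is large and $\eta$ is small. So $\|U(T)\|\le b(1)\le CT^{-\beta}+4\eta\le r$. ∎

**Corollary 4.2.** For all $r,b>0$,
$$
\sup_{u\in E}P_u\big(\tau_\varepsilon\wedge\tau_\varepsilon(B_r)>e^{b/\varepsilon^2}\big)\to0 .
$$

*Proof.* Take $T>2/b$ and $\eta$ as in Lemma 4.1. Let $\mathcal A$ be the set of paths $v$ for which $U[u,v]$ explodes or visits $B_r$ by time $T$. If $|v|\le\eta$ up to time $T$, then one of $v$, $v+h/T$, $v-h/T$ lies in $\mathcal A$.

For small $\varepsilon$, one of these alternatives has probability at least $1/4$ when $v=\varepsilon V$. By (2.4), $P(\varepsilon V\in\mathcal A)\ge\frac1{16}e^{-b/(2\varepsilon^2)}$, uniformly in $u$. Apply the Markov property at multiples of $T$. ∎

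## 5. Behavior near the equilibria

Fix $\omega>0$, and put
$$
\theta=\omega/T_\varepsilon,\qquad \Psi(u)=1-E_ue^{-\theta\tau_\varepsilon}.
$$
We express $\Psi$ in $\mathcal D_0$ and near $z$ in terms of the single number $\Psi(\mathbf 0)$. For a stopping time $\varsigma$, the strong Markov property gives
$$
E_u\big[1-e^{-\theta\tau_\varepsilon}\mid\mathcal F_\varsigma\big]=\Psi(U(\varsigma))+O(\theta\varsigma)\qquad\text{on }\{\varsigma<\tau_\varepsilon\}. \tag{5.1}
$$

### 5.1. Loss of memory in $\mathcal D_0$

Let $\rho\le1$ and $\|u\|\le\rho/4$. Until $U$ leaves $B_\rho$, (2.1) gives $\|U(t)\|\le\rho/4+\rho/8+\varepsilon\|V(t)\|$. By (2.3),
$$
\sup_{u\in B_{\rho/4}}P_u(U\text{ leaves }B_\rho\text{ by time }t)\le C(1+t)e^{-c\rho^2/\varepsilon^2}. \tag{5.2}
$$
Fix $\rho_*\le1$ with $p\rho_*^{p-1}\le1$ and $B_{\rho_*}\subset\mathcal D_0$, and put $r_*=\rho_*/4$.

**Lemma 5.1.** For $\mathcal K$ as in Theorem II, $\sup_{u\in\mathcal K}|\Psi(u)-\Psi(\mathbf 0)|\to0$.

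*Proof.* First let $u\in B_{r_*}$. As in [MOS], we use the contraction of trajectories driven by the same noise. Let $\hat g$ be a 1-Lipschitz function equal to $g$ on $[-\rho_*,\rho_*]$. Let $\hat U^u$ and $\hat U^{\mathbf 0}$ be the solutions with source $\hat g$ and a common noise. Their difference $X$ satisfies $\|X(t)\|_2\le e^{-t}$.

Put $t_\varepsilon=1/\varepsilon$ and $k(t)=\min\{1,t_\varepsilon-t\}$. The process $\tilde U=\hat U^{\mathbf 0}+kX$ starts at $u$ and equals $\hat U^{\mathbf 0}$ at time $t_\varepsilon$. It solves the equation with source $\hat g$ and the additional adapted forcing
$$
k'X+k\big(\hat g(\hat U^u)-\hat g(\hat U^{\mathbf 0})\big)+\hat g(\hat U^{\mathbf 0})-\hat g(\tilde U).
$$
This forcing vanishes before $t_\varepsilon-1$ and has $L^2$ norm at most $Ce^{-1/\varepsilon}$ afterwards. By Girsanov's theorem, the laws of $\hat U^u(t_\varepsilon)$ and $\hat U^{\mathbf 0}(t_\varepsilon)$ are at total variation distance $O(\varepsilon^{-1}e^{-1/\varepsilon})$. Now (5.2) and (5.1) give the assertion on $B_{r_*}$.

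For general $\mathcal K$, choose $\delta>0$ with $u\pm\delta e_1\in\mathcal D_0$ for all $u\in\mathcal K$. Choose $t_0>0$ so that the solutions from $u$ and $u\pm\delta e_1$ are uniformly bounded on $[0,t_0]$. By smoothing, the closure $K$ of $\{U^u(t_0):u\in\mathcal K\}$ is compact.

Put $\delta'=\delta e^{-\pi^2t_0}$. Since $g$ is increasing, $U^u(t_0)\pm\delta'e_1$ lie between $U^{u-\delta e_1}(t_0)$ and $U^{u+\delta e_1}(t_0)$. Hence they belong to $\mathcal D_0$. As $\mathcal D_e$ is open, for each $y\in K$ the solutions from $y$ and $y\pm\delta'e_1$ are all global. Lemma 2.1, applied to the two consecutive pairs, forces $y\in\mathcal D_0$.

By compactness and continuous dependence, there are $T,\eta>0$ such that $U[u,v]$ enters $B_{r_*}$ by time $T$ whenever $u\in\mathcal K$ and $|v|\le\eta$ up to time $T$. Conclude by (2.3) and (5.1). ∎

### 5.2. Leaving an unstable equilibrium

Logarithmic exit times from hyperbolic points go back to Kifer [K]. Here positivity replaces the use of invariant manifolds.

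**Proposition 5.2.** Let $u\in\mathcal W_n$, $y\in E$ and $\delta>0$, and let $U=U[u+\varepsilon y,\varepsilon V]$. There are a nondegenerate Gaussian variable $N$, disjoint compact sets $K_\pm$, and stopping times $\varsigma_\varepsilon$ such that, almost surely, $\varsigma_\varepsilon<\tau_\varepsilon$ for small $\varepsilon$ and
$$
\limsup_{\varepsilon\to0}\Big|\frac{\varsigma_\varepsilon}{\log(1/\varepsilon)}-\frac1{\lambda_n}\Big|\le\delta,\qquad d\big(U(\varsigma_\varepsilon),K_{\operatorname{sgn}N}\big)\to0 .
$$
In addition:

i. $K_\pm\subset\mathcal D_e$, except that $K_-\subset\mathcal D_0$ if $n=1$ and $K_+\subset\mathcal D_0$ if $n=-1$.

ii. $N$ is centered if $y=\mathbf 0$.

iii. If $u=z$, then $N$ has mean $\langle y,\phi\rangle$ and variance $1/(2\lambda)$.

*Proof.* Put $X=U-U^u$, and let $\varsigma_\varepsilon$ be the first time that $\|X\|\ge\rho$, for a small fixed $\rho$. By continuous dependence, $\varsigma_\varepsilon\to\infty$. Define
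$$
J_\varepsilon=\int_0^1g'(U^u+sX)\,ds\ \text{ for }t<\varsigma_\varepsilon,\qquad J_\varepsilon=g'(U^u)\ \text{ for }t\ge\varsigma_\varepsilon,
$$
and $J_0=g'(U^u)$. For $\varepsilon\geq0$, let $Z_\varepsilon$ and $D_\varepsilon$ solve
$$
Z_t=Z_{xx}+J_\varepsilon(Z+V),\quad Z(0)=y,\qquad\qquad D_t=D_{xx}+J_\varepsilon D,\quad D(0)=\phi_n .
$$
Then $X=\varepsilon(Z_\varepsilon+V)$ up to time $\varsigma_\varepsilon$.

We have $0\le J_\varepsilon\le C$. Given $0<\kappa<\lambda_n/2$, a small enough $\rho$ ensures that $|J_\varepsilon-g'(z^{(n)})|\le\kappa$ after a fixed time. Hence, uniformly in $\varepsilon$,
$$
c\,e^{(\lambda_n-\kappa)t}e_1\le D_\varepsilon(t)\le Ce^{(\lambda_n+\kappa)t}e_1. \tag{5.3}
$$
Below, $R$ denotes almost surely finite random constants independent of $\varepsilon$.

*Step 1: $Z_\varepsilon/D_\varepsilon$ tends to a constant.* Let $\Pi(t,s)$ be the evolution operator of $A+J_\varepsilon$. For an integer $k\geq0$ and $t\in[k,k+1]$, Duhamel's formula and (2.1) give
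$$
|Z_\varepsilon(t)-\Pi(t,k)Z_\varepsilon(k)|\le R(1+k)e_1 .
$$
The operator $\psi\mapsto\Pi(t,k)(D_\varepsilon(k)\psi)/D_\varepsilon(t)$ is a Markov operator. At $t=k+1$, by (2.1), its kernel dominates a fixed multiple $c_1\in(0,1)$ of a probability density independent of $x$.

For $k\ge1$, let $m_k$ and $M_k$ be the infimum and supremum of $Z_\varepsilon(k)/D_\varepsilon(k)$ on $(0,1)$. Then $|m_1|,|M_1|\le R$. With $\delta_k=R(1+k)e^{-\lambda_nk/2}$, we obtain
$$
m_k-\delta_k\le Z_\varepsilon/D_\varepsilon\le M_k+\delta_k\ \text{ on }[k,k+1],\qquad M_{k+1}-m_{k+1}\le(1-c_1)(M_k-m_k)+2\delta_k .
$$
Consequently there are random numbers $N_\varepsilon$ such that
$$
\sup_x|Z_\varepsilon(t,x)/D_\varepsilon(t,x)-N_\varepsilon|\le Re^{-ct},\qquad t\ge1. \tag{5.4}
$$
Since $J_\varepsilon\to J_0$ uniformly on bounded time intervals, (5.4) implies $N_\varepsilon\to N:=N_0$.

*Step 2: the law of $N$.* The Gaussian process $Z_0+V$ solves the linearized SPDE with initial datum $y$. Also, $N=\lim_{t\to\infty}(Z_0+V)(t,\frac12)/D_0(t,\frac12)$. So $N$ is Gaussian, and (ii) holds.

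Adding $\mathbf 1_{\{t\le1\}}$ to $\dot W$ increases $Z_0+V$, for $t\geq 1$, by
$$
\int_0^1\Pi(t,s)1\,ds\ge D_0(t)\int_0^1\|D_0(s)\|^{-1}ds .
$$
This Cameron–Martin shift increases $N$ by a positive amount, so $N$ is not almost surely constant.

If $u=z$, then $D_0=e^{\lambda t}\phi$. Testing the linearized equation with $\phi$ gives $N=\langle y,\phi\rangle+\int_0^\infty\!\!\int_0^1 e^{-\lambda t}\phi\,dW$, which proves (iii).

*Step 3: the exit.* Almost surely $N\ne0$. For small $\varepsilon$, the ratio $Z_\varepsilon/D_\varepsilon$ lies between $N/2$ and $2N$ after a time independent of $\varepsilon$. Recall that $\|V(t)\|\le R(1+t)$. By (5.3), $\varsigma_\varepsilon$ is finite, and all limit points of $\varsigma_\varepsilon/\log(1/\varepsilon)$ lie between $1/(\lambda_n+\kappa)$ and $1/(\lambda_n-\kappa)$. Choose $\kappa$ small in terms of $\delta$.

In particular, $\varepsilon\sup_{t\le\varsigma_\varepsilon}\|V(t)\|\to0$. So $\varepsilon Z_\varepsilon(\varsigma_\varepsilon)$ has the sign of $N$, and its norm tends to $\rho$. By smoothing on $[\varsigma_\varepsilon-1,\varsigma_\varepsilon]$, its Lipschitz constant is eventually below a deterministic $L$. We may therefore take
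$$
K_\pm=\{z^{(n)}\pm\psi:\ \psi\in E,\ \psi\ge0,\ \|\psi\|=\rho,\ \operatorname{Lip}\psi\le2L\}.
$$

Lemma 2.1 shows that $K_+\subset\mathcal D_e$ unless $n=-1$, and that $K_-\subset\mathcal D_e$ unless $n=1$. If $n=1$, then $-\psi\le z-\psi\le z$, and $-\psi\in\mathcal D_0$ for $\rho\le\rho_*$. So the solution from $z-\psi$ is global, with limit $\mathbf 0$ or $z$. Lemma 2.1 excludes $z$. The case $n=-1$ is symmetric. ∎

Combining Proposition 5.2 with Theorem I, Lemma 5.1 and (5.1), we obtain for every fixed $y\in E$
$$
\Psi(z+\varepsilon y)=H(y)\Psi(\mathbf 0)+o(1),\qquad H(y)=\sqrt{\frac\lambda\pi}\int_{\langle y,\phi\rangle}^\infty e^{-\lambda t^2}dt. \tag{5.5}
$$

## 6. Construction of an auxiliary domain

The assumption $p<5$ enters [S] in proving that sublevel sets of $S$ in $\overline{\mathcal D_0}$ are bounded. We avoid this question by using an $L^{p+1}$ ball, as in the potential well method [QS]. Put
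$$
r_0=\|z\|_{p+1},\qquad \zeta=\frac{z^p}{r_0^{p+1}},\qquad \ell(u)=\langle u,\zeta\rangle,\qquad Q(y)=p\int_0^1z^{p-1}y^2 .
$$
Since $-z''=z^p$, we have $\|z'\|_2^2=r_0^{p+1}$, and $\ell(u)=\langle u',z'\rangle/\|z'\|_2^2$ on $H^1_0$. Thus $\ell(z)=1$. The decomposition $y=\ell(y)z+y^\perp$ is orthogonal both for $Q$ and in $H^1_0$.

**Lemma 6.1.** If $y\in H^1_0$ and $\ell(y)=0$, then $Q(y)\le\frac p{p+3}\|y'\|_2^2$. Moreover,
$$
\det\big(I-(-A)^{-1}pz^{p-1}\big)=-\frac{p-1}{p+1}.
$$

*Proof.* Let $\nu_1<\nu_2<\cdots$ be the Dirichlet eigenvalues of $-y''=\nu z^{p-1}y$. The positive function $z$ gives $\nu_1=1$. Differentiating shows that $-(zz')''=(p+3)z^{p-1}zz'$. Since $zz'$ vanishes exactly at $0,\frac12,1$, Sturm's theorem gives $\nu_2=p+3$. This proves the inequality.

Let $y_\nu$ solve the same equation with $y_\nu(0)=0$ and $y_\nu'(0)=1$. The function $\nu\mapsto y_\nu(1)$ is entire of order less than one. Its zeros are the $\nu_k$, they are simple, and $y_0(1)=1$. Hence the determinant $\prod_k(1-p/\nu_k)$ equals $y_p(1)$; this is the Gelfand–Yaglom formula. Direct substitution gives
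$$
y_p=\frac{2z+(p-1)xz'}{(p+1)z'(0)},
$$
and $z'(1)=-z'(0)$. ∎

Let $\Lambda=\{u\in E:|\ell(u)|\le1\}$.

**Lemma 6.2.** For $\delta$ small and $n_0$ large, the domain
$$
G=\{u\in E:\ \|u\|_{p+1}<(1+\delta)r_0,\ \|u\|<n_0\}
$$
contains $\pm z$ and has the following properties:

i. $S>0$ on $\overline G\setminus\{\mathbf 0\}$.

ii. If $u\in\overline G\cap\Lambda\setminus\{\pm z\}$, and either $u\in\partial G$ or $|\ell(u)|=1$, then $S(u)>S(z)$.

*Proof.* The minimum of $\|u'\|_2$ subject to $\|u\|_{p+1}=r_0$ is attained. A minimizer has constant sign and is a multiple of an equilibrium, so it is $\pm z$. Consequently, with $t=\|u\|_{p+1}/r_0$,
$$
S(u)\ge r_0^{p+1}\Big(\frac{t^2}2-\frac{t^{p+1}}{p+1}\Big),
$$
with equality only for $u=\pm tz$. This gives (i) for small $\delta$. It also shows that $S(u)>S(z)$ if $t=1$ and $u\ne\pm z$.

Next we claim that, for small $\delta$, we have $S(u)>S(z)$ for all $u\in\Lambda\setminus\{\pm z\}$ with $1\le t\le1+\delta$. Otherwise take counterexamples $u_j$ with $\|u_j\|_{p+1}\to r_0$. They are bounded in $H_0^1$. By lower semicontinuity and the previous paragraph, a subsequence converges uniformly to $z$ or $-z$, say to $z$.

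Put $y_j=u_j-z\neq\mathbf 0$. Then $\ell(y_j)\le0$, while Taylor's formula gives
$$
0\le\int F(u_j)-\int F(z)\le r_0^{p+1}\ell(y_j)+C\|y_j\|_2^2 .
$$
Hence $\ell(y_j)=o(\|y_j'\|_2)$. By Lemma 6.1,
$$
S(u_j)-S(z)=\tfrac12\big(\|y_j'\|_2^2-Q(y_j)\big)+o(\|y_j\|_2^2)\ge\Big(\frac3{2(p+3)}-o(1)\Big)\|y_j'\|_2^2>0,
$$
a contradiction.

By Hölder's inequality, $|\ell(u)|=1$ implies $t\ge1$. So the claim proves (ii), except at points with $\|u\|=n_0$. There $S(u)\ge n_0^2/2-C>S(z)$ if $n_0$ is large. ∎

## 7. The escape from $G$

Our goal is the following limit, which identifies both the law and the prefactor.

**Proposition 7.1.** $\Psi(\mathbf 0)\to\omega/(1+\omega)$.

### 7.1. Truncation and a flux identity

Let $\bar F$ be an even, compactly supported $C^2$ function equal to $F$ on $[-n_0-1,n_0+1]$. Let $\bar g=\bar F'$, and let $\bar S$, $\bar U$ and $\bar P_t$ be the associated potential, process and semigroup.

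Let $\gamma$ be the law of a Brownian bridge divided by $\sqrt2$, whose covariance is $\frac12(-A)^{-1}$. Let $\gamma_\varepsilon$ be its image under $y\mapsto\varepsilon y$. It is classical [Fu, DZ] that $\bar P_t$ is symmetric with respect to the finite measure
$$
\mu(du)=\exp\Big(\frac2{\varepsilon^2}\int_0^1\bar F(u)\Big)\gamma_\varepsilon(du).
$$
The function $\bar S$ has compact sublevel sets in $E$. By Schilder's theorem and Varadhan's lemma,
$$
\limsup_{\varepsilon\to0}\varepsilon^2\log\mu(\mathcal C)\le-2\inf_{\mathcal C}\bar S\qquad\text{for closed }\mathcal C\subset E. \tag{7.1}
$$
Call a quantity *negligible* if it is $O(e^{-(\Delta+c)/\varepsilon^2})$ for some $c>0$. Polynomial factors in $1/\varepsilon$ preserve this property.

Fix a smooth $\chi:\mathbb R\to[0,1]$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Our test function is
$$
f(u)=\chi\big((|\ell(u)|-1)/\varepsilon\big).
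$$
We have $\zeta\in C^1$ and $\zeta''\in L^1$, because $z$ vanishes linearly at the endpoints and $p>1$. Approximating $\zeta''$ in $L^1$ shows that $\zeta$ is admissible in the weak formulation of the SPDE. So $\ell(\bar U)$ is a semimartingale with quadratic variation $\varepsilon^2\|\zeta\|_2^2t$ and drift
$$
b(u)=\langle u,\zeta''\rangle+\langle\bar g(u),\zeta\rangle .
$$
This drift is Lipschitz on $E$, and $b(z)=0$.

Itô's formula gives $\bar P_tf-f=\int_0^t\bar P_sLf\,ds$. Here $Lf$ is even, is supported in $\{1-\varepsilon\le|\ell|\le1\}$, and for $\ell(u)>0$ equals
$$
Lf(u)=\tfrac12\|\zeta\|_2^2\,\chi''\Big(\frac{\ell(u)-1}\varepsilon\Big)+\frac{b(u)}\varepsilon\,\chi'\Big(\frac{\ell(u)-1}\varepsilon\Big). \tag{7.2}
$$
By Lemma 6.2, compactness of sublevel sets and (7.1), we have:

- For some $\rho_1\in(0,1]$, the set $\Sigma=\{u\in\Lambda:d(u,\partial G)\le\rho_1\}$ has negligible measure.
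- For each $\rho>0$, the part of $G\cap\operatorname{supp}Lf$ outside $B_\rho(z)\cup B_\rho(-z)$ has negligible measure.
- $\int_G|Lf|\,d\mu=O(e^{-\Delta/(2\varepsilon^2)})$.

**Lemma 7.2.** Up to a negligible error,
$$
\frac{e^{\theta\varepsilon}-1}{\varepsilon}\int_Gf\,(1-\Psi)\,d\mu=-\int_G\Psi\,Lf\,d\mu .
$$

*Proof.* Let $\pi_\varepsilon(u)$ be the probability that $\sup_{s\le\varepsilon}\|\bar U(s)-u\|\ge\rho_1$ when $\bar U(0)=u$. For $s\le\varepsilon$,
$$
\|\bar U(s)-u\|\le C\varepsilon^{1/8}\big([u]_{1/4}+\varepsilon[V]_{1/8}\big)+C\varepsilon,
$$
where the brackets denote Hölder seminorms, on $[0,1]$ and $[0,1]^2$ respectively. Fernique's theorem gives $\int\pi_\varepsilon\,d\gamma_\varepsilon\le C\exp(-c\varepsilon^{-9/4})$. Since $\mu\le e^{C/\varepsilon^2}\gamma_\varepsilon$, the Cauchy–Schwarz inequality shows that $\int(1+\|u\|)\pi_\varepsilon\,d\mu$ is negligible.

Put $\psi=\mathbf 1_G\Psi$. We claim that, for $u\in\Lambda\setminus\Sigma$ and $s\le\varepsilon$,
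$$
\bar P_s\psi(u)=\mathbf 1_G(u)\big[1-e^{\theta s}(1-\Psi(u))\big]+O(\pi_\varepsilon(u)). \tag{7.3}
$$
Indeed, outside an event of probability $\pi_\varepsilon(u)$, the process $\bar U$ does not meet $\partial G$ by time $\varepsilon$. This settles the case $u\notin G$. If $u\in G$, then outside the same event $\bar U=U$ up to time $\varepsilon$. In that case (7.3) follows from the Markov identity
$$
1-\Psi(u)=e^{-\theta s}E_u\big[1-\Psi(U(s));\,\tau_\varepsilon>s\big]+E_u\big[e^{-\theta\tau_\varepsilon};\,\tau_\varepsilon\le s\big].
$$

By symmetry of $\bar P_s$,
$$
\int f\,(\bar P_\varepsilon\psi-\psi)\,d\mu=\int_0^\varepsilon\!\!\int Lf\;\bar P_s\psi\,d\mu\,ds .
$$
Both $f$ and $Lf$ are supported in $\Lambda$ and bounded by $C\varepsilon^{-1}(1+\|u\|)$. So we may insert (7.3) on both sides, with negligible errors. The left side becomes $-(e^{\theta\varepsilon}-1)\int_Gf(1-\Psi)\,d\mu$. The right side becomes $\varepsilon\int_G\Psi Lf\,d\mu+O(\theta\int_G|Lf|\,d\mu)$, and the last term is negligible. ∎

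### 7.2. The contribution of the saddles

**Lemma 7.3.** $\displaystyle T_\varepsilon\int_G\Psi\,Lf\,d\mu=-\Psi(\mathbf 0)+o(1)$.

*Proof.* Since $\Psi$, $Lf$ and $\mu$ are even, the integral is twice the integral over a small ball $B_\rho(z)\subset G$, up to a negligible error. Substitute $u=z+\varepsilon y$. By the Cameron–Martin formula, $\mu$ becomes $e^{-\Delta/\varepsilon^2}e^{Q_\varepsilon(y)}\gamma(dy)$ on this ball, where
$$
Q_\varepsilon(y)=\frac2{\varepsilon^2}\int_0^1\big[F(z+\varepsilon y)-F(z)-\varepsilon z^py\big]\longrightarrow Q(y).
$$
Given $\kappa>0$, uniform continuity of $g'$ lets us choose $\rho$ so that $Q_\varepsilon\le Q+\kappa\|\cdot\|_2^2$ whenever $\varepsilon\|y\|\le\rho$. By (7.2), on the same set,
$$
|Lf(z+\varepsilon y)|\le C(1+\|y\|)\mathbf 1_{\{|\ell(y)|\le1\}}.
$$

Under $\gamma$, the components $\ell(y)$ and $y^\perp$ are independent. By Lemma 6.1, for small $\kappa$ the function $(1+\|y\|)e^{Q+\kappa\|y\|_2^2}$ is $\gamma$-integrable on every slab $\{|\ell|\le C\}$. Dominated convergence and (5.5) now give
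$$
e^{\Delta/\varepsilon^2}\int_G\Psi Lf\,d\mu=2\,\mathcal I\,\Psi(\mathbf 0)+o(1),
$$
where
$$
\mathcal I=\int H(y)\Big[\tfrac12\|\zeta\|_2^2\,\chi''(\ell(y))+\chi'(\ell(y))\,\langle y,\zeta''+pz^{p-1}\zeta\rangle\Big]e^{Q(y)}\,\gamma(dy).
$$

It remains to compute $\mathcal I$. Put $\xi(y)=\langle y,\phi\rangle$ and $\nu=e^{Q-\lambda\xi^2}\gamma$. Gaussian integration by parts in the direction $\zeta$ reads
$$
\int\partial_\zeta k\,d\gamma=-2\int k\,\langle y,\zeta''\rangle\,d\gamma .
$$
Apply it to $k=H\,\chi'(\ell)\,e^Q$; the integrability on slabs justifies this. Since $\partial_\zeta H=-\sqrt{\lambda/\pi}\,\ell(\phi)e^{-\lambda\xi^2}$, we get
$$
\mathcal I=-\frac12\int\chi'(\ell)\,\partial_\zeta H\,e^Q\,d\gamma=\frac12\sqrt{\frac\lambda\pi}\,\ell(\phi)\int\chi'(\ell)\,d\nu .
$$

The equation $-\phi''=pz^{p-1}\phi-\lambda\phi$ and the Cameron–Martin formula show that $\nu$ is invariant under translations along $\phi$. We have $\ell(\phi)>0$ and $\int\chi'=-1$. So Fubini's theorem yields
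$$
\sqrt{\frac\pi\lambda}\int\chi'(\ell)\,d\nu=\iint\chi'(\ell)\,e^{-\lambda(\xi+t)^2}d\nu\,dt=\iint\chi'(\ell-t\ell(\phi))\,e^{-\lambda\xi^2}d\nu\,dt=-\frac1{\ell(\phi)}\int e^{-\lambda\xi^2}d\nu .
$$
Thus $\mathcal I=-\frac\lambda{2\pi}\int e^{Q-2\lambda\xi^2}d\gamma$.

Let $\mathsf P$ be the orthogonal projection onto $\phi$ in $L^2$. By Lemma 6.1, all eigenvalues of $-A-pz^{p-1}$ other than $-\lambda$ are positive. So $-A-pz^{p-1}+2\lambda\mathsf P$ is positive. As in [BD], we factor it as $(-A-pz^{p-1})(I-2\mathsf P)$. The formula for Gaussian integrals of quadratic exponentials, and Lemma 6.1, give
$$
\int e^{Q-2\lambda\xi^2}d\gamma=\Big[\det\big(I-(-A)^{-1}pz^{p-1}\big)\det(I-2\mathsf P)\Big]^{-1/2}=\sqrt{\frac{p+1}{p-1}} .
$$
Hence $2\mathcal I=-e^{\Delta/\varepsilon^2}/T_\varepsilon$. ∎

*Proof of Proposition 7.1.* Fix a small $r\le r_*$, so that $B_r\subset G$ and $f=1$ on $B_r$ for small $\varepsilon$. By Lemma 6.2(i) and (7.1), $\mu(G\setminus B_r)\to0$. Also,
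$$
\mu(B_r)=\int_{\|y\|\le r/\varepsilon}\exp\Big(2\varepsilon^{p-1}\int_0^1 F(y)\Big)\gamma(dy)\to1,
$$
because the integrand is dominated by the integrable function $\exp(r^{p-1}\|y\|_2^2)$. By Lemma 5.1,
$$
\int_Gf(1-\Psi)\,d\mu=1-\Psi(\mathbf 0)+o(1).
$$
Multiply the identity of Lemma 7.2 by $T_\varepsilon$ and use Lemma 7.3. This gives $\omega(1-\Psi(\mathbf 0))=\Psi(\mathbf 0)+o(1)$. ∎

## 8. Asymptotic behavior of $\tau_\varepsilon$ for $u\notin\mathcal D_e$

### 8.1. Law and moments

*Proof of Theorem II.* By Proposition 7.1 and Lemma 5.1, for each $\omega>0$ we have $E_ue^{-\omega\tau_\varepsilon/T_\varepsilon}\to1/(1+\omega)$, uniformly in $u\in\mathcal K$. The continuity theorem for Laplace transforms, applied along arbitrary sequences in $\mathcal K$, gives the uniform exponential limit.

Use this limit for $\mathcal K=B_{r_*}$, together with Corollary 4.2 for $b=\Delta/2$. The strong Markov property gives
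$$
\limsup_{\varepsilon\to0}\ \sup_{u\in E}P_u(\tau_\varepsilon>tT_\varepsilon)\le e^{-t}\qquad\text{for all }t>0. \tag{8.1}
$$
Taking $t=1$ and iterating, we get for small $\varepsilon$
$$
\sup_{u\in E}P_u(\tau_\varepsilon>jT_\varepsilon)\le2^{-j},\qquad j\in\mathbb N. \tag{8.2}
$$
So all powers of $\tau_\varepsilon/T_\varepsilon$ are uniformly integrable, and the moments converge. Integrating (8.1), with (8.2) as domination, gives $\limsup\sup_{u\in E}E_u\tau_\varepsilon/T_\varepsilon\le1$. The datum $u=\mathbf 0$ gives the matching lower bound. ∎

*Proof of Theorem III.* Apply Proposition 5.2 with $y=\mathbf 0$ and $\delta/2$ in place of $\delta$. Each sign of $N$ has probability $1/2$. So $U(\varsigma_\varepsilon)$ approaches a compact subset of $\mathcal D_0$ with probability $\alpha$, and a compact subset of $\mathcal D_e$ with probability $1-\alpha$.

Apply the strong Markov property at $\varsigma_\varepsilon$. In the first case Theorem II applies to the remaining lifetime. In the second, Theorem I shows that the remaining lifetime is bounded with probability tending to one. This gives the first two limits, and (8.2) gives the third. ∎

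### 8.2. Stability of time averages

*Proof of Theorem IV.* We use a block argument as in [GOV, Br, S]. Fix $\rho,\kappa\in(0,1)$. It suffices to show that, with probability tending to one uniformly in $u$, the process spends at most a fraction $2\kappa$ of each window $[t,t+R_\varepsilon]$, $t\le\tau_\varepsilon-3R_\varepsilon$, outside $B_\rho$.

Let $L_\varepsilon=e^{b/\varepsilon^2}$, where $0<b<\min\{a,c\rho^2\}$ and $c$ is the constant in (5.2). Call the block $[jL_\varepsilon,(j+1)L_\varepsilon]$ *bad* if the process survives it and is outside $B_\rho$ at some time in $[jL_\varepsilon+\sqrt{L_\varepsilon},(j+1)L_\varepsilon]$. By Corollary 4.2 with $r=\rho/4$, and by (5.2), the conditional probability that a block is bad, given the past, is at most a deterministic $\kappa_\varepsilon\to0$.

Put $m=\lceil R_\varepsilon/L_\varepsilon\rceil+1$. For small $\varepsilon$, any $m$ consecutive blocks contain at least $\kappa m$ bad ones with probability at most $2^m\kappa_\varepsilon^{\kappa m}\le e^{-m}$. Since $m\ge e^{(a-b)/\varepsilon^2}$, a union bound excludes this for all starting indices $j\le e^{2\Delta/\varepsilon^2}$. By (8.2), $\tau_\varepsilon\le e^{2\Delta/\varepsilon^2}$ with probability tending to one, uniformly in $u$.

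Each window is covered by $m$ consecutive blocks that end before $\tau_\varepsilon$. So the fraction of the window spent outside $B_\rho$ is at most $m(\kappa L_\varepsilon+\sqrt{L_\varepsilon})/R_\varepsilon\le2\kappa$. ∎

## References

[Ba] F. Barret, Sharp asymptotics of metastable transition times for one dimensional SPDEs, *Ann. Inst. H. Poincaré Probab. Stat.* 51 (2015).

[BD] M. Brooks, G. Di Gesù, Eyring–Kramers asymptotics for infinite-dimensional stochastic gradient systems, arXiv:2606.16083.

[BG] N. Berglund, B. Gentz, Sharp estimates for metastable lifetimes in parabolic SPDEs: Kramers' law and beyond, *Electron. J. Probab.* 18 (2013).

[Br] S. Brassesco, Some results on small random perturbations of an infinite-dimensional dynamical system, *Stochastic Process. Appl.* 38 (1991).

[CE] C. Cortázar, M. Elgueta, Large time behaviour of solutions of a nonlinear reaction-diffusion equation, *Houston J. Math.* 13 (1987).

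[DZ] G. Da Prato, J. Zabczyk, *Ergodicity for Infinite Dimensional Systems*, Cambridge University Press, 1996.

[FG] J. Fernández Bonder, P. Groisman, Time-space white noise eliminates global solutions in reaction-diffusion equations, *Physica D* 238 (2009).

[FMZ] C. Fermanian Kammerer, F. Merle, H. Zaag, Stability of the blow-up profile of non-linear heat equations from the dynamical system point of view, *Math. Ann.* 317 (2000).

[FSW] M. Fila, P. Souplet, F. Weissler, Linear and nonlinear heat equations in $L^q_\delta$ spaces and universal bounds for global solutions, *Math. Ann.* 320 (2001).

[Fu] T. Funaki, Random motion of strings and related stochastic evolution equations, *Nagoya Math. J.* 89 (1983).

[GK] Y. Giga, R. Kohn, Characterizing blowup using similarity variables, *Indiana Univ. Math. J.* 36 (1987).

[GMS] Y. Giga, S. Matsui, S. Sasayama, On blow-up rate for sign-changing solutions in a convex domain, *Math. Methods Appl. Sci.* 27 (2004).

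[GOV] A. Galves, E. Olivieri, M. E. Vares, Metastability for a class of dynamical systems subject to small random perturbations, *Ann. Probab.* 15 (1987).

[GS] P. Groisman, S. Saglietti, Small random perturbations of a dynamical system with blow-up, *J. Math. Anal. Appl.* 385 (2012).

[GSS] P. Groisman, S. Saglietti, N. Saintier, Metastability for small random perturbations of a PDE with blow-up, *Stochastic Process. Appl.* 128 (2018); arXiv:1501.01724.

[K] Y. Kifer, The exit problem for small random perturbations of dynamical systems with a hyperbolic fixed point, *Israel J. Math.* 40 (1981).

[LMS] C. Landim, D. Marcondes, I. Seo, A resolvent approach to metastability, arXiv:2102.00998.

[LS] J. Lee, I. Seo, Non-reversible metastable diffusions with Gibbs invariant measure II: Markov chain convergence, arXiv:2008.08295.

[MOS] F. Martinelli, E. Olivieri, E. Scoppola, Small random perturbations of finite- and infinite-dimensional dynamical systems: unpredictability of exit times, *J. Statist. Phys.* 55 (1989).

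[MZ] F. Merle, H. Zaag, A Liouville theorem for vector-valued nonlinear heat equations and applications, *Math. Ann.* 316 (2000).

[Q] P. Quittner, Continuity of the blow-up time and a priori bounds for solutions in superlinear parabolic problems, *Houston J. Math.* 29 (2003).

[QS] P. Quittner, P. Souplet, *Superlinear Parabolic Problems*, Birkhäuser, 2007.

[S] S. Saglietti, *Metastability for a PDE with blow-up and the FFG dynamics in diluted models*, Ph.D. thesis, Universidad de Buenos Aires, 2014; arXiv:1501.01731, with errata.
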